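\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,enumerate,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[Surgery decomposition of Lagrangian cobordisms]{A Short Proof of the Surgery Decomposition of Lagrangian Cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Hicks says that an exact homotopy of arbitrarily small Hofer norm turns any Lagrangian cobordism into a concatenation of suspensions and Lagrangian surgery traces.
We give a short, self-contained proof.
Near a critical point of the height, one logarithmic cut-off replaces the generating function of the cobordism by the standard cubic.
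One explicit formula, which stops time everywhere except near the critical point, then cuts out the surgery trace.
The traces obtained are products outside their handles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview: Lagrangian cobordisms and surgery}
Two immersed Lagrangians $L^+,L^-$ of a symplectic manifold $X$ are cobordant if they are the ends of an immersed Lagrangian $K$ in $X\times\CC$.
The notion is due to Arnold \cite{Arn80}, and Biran and Cornea \cite{BC13} related it to Floer theory.
The real part of the $\CC$-coordinate is a height function on $K$, and two basic kinds of cobordism can be told apart by its critical points.
\begin{itemize}
\item The \emph{suspension} of an exact homotopy has none.
\item A \emph{surgery trace} has exactly one, near which it agrees with the handle of Audin, Lalonde and Polterovich \cite{ALP94}.
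These traces generalize the surgery of \cite{Pol91} and were developed by Haug \cite{Hau20}.
\end{itemize}

\subsection{Overview: handle decompositions}
Hicks \cite[Theorem 3.3.1]{Hic23} proved that, up to a small exact homotopy, every cobordism is assembled from these pieces.
His proof, the only earlier one we know, first makes the height a Morse function and then solves two problems.
\begin{itemize}
\item \emph{The germ at each critical point must be made standard.}
He interpolates between two Morse functions, integrates the result to a generating function, and corrects the error of integration in a separate region \cite[Claim 3.3.5, Proposition 3.3.6]{Hic23}.
\item \emph{The handle must be cut out along cylindrical walls.}
He develops a generalized suspension in order to cut across $\CC$, and a second construction, in Weinstein neighborhoods, in order to cut across $X$ \cite[Lemma 3.1.5, Propositions 3.1.6 and 3.1.10]{Hic23}.
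\end{itemize}

\subsection{Outline and results}
We reprove this theorem, including the bound on the Hofer norm.

\begin{theorem*}[Restatement of Theorem \ref{thm:main}]
Let $K:L^+\rightsquigarrow L^-$ be a Lagrangian cobordism and let $\varepsilon>0$.
An exact homotopy of Hofer norm less than $\varepsilon$ joins $K$ to a concatenation of suspensions and Lagrangian surgery traces.
\end{theorem*}

Each of the two problems is solved here by one formula.
\begin{itemize}
\item For the germ, we deform the generating function itself, so there is nothing to integrate or correct.
Its cubic term can be joined to the standard cubic because the nondegenerate quadratic forms of a given index are connected.
We follow this path at a logarithmic rate in the distance to the critical point (Proposition \ref{prop:good}).
\item For the walls, we display the point $p\in K$ at the times $t$ for which the height of $p$ equals $\beta(p,t)$.
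We call $\beta$ a \emph{clock}.
A single computation shows that changing the clock is an exact homotopy and bounds its norm (Proposition \ref{prop:clock}).
A clock that is stopped everywhere except near a critical point makes both cuts at once.
\end{itemize}
No result of \cite{Hic23} is used.
Beyond calculus we need only Darboux's theorem and the transversality theorem.

Several ingredients are borrowed.
Claim \ref{claim:morse} is a finite-dimensional version of the argument for \cite[Claim 3.3.2]{Hic23}.
A clock that does not depend on $p$ is the reparameterization used in \cite[Proposition 3.1.6]{Hic23}, and is an instance of the pullback of Kapota and Solomon \cite{KS26}.
The product cut-off in our handle is similar to that of \cite[Section 2.1]{Hau20}, which builds on Dimitroglou Rizell \cite{DR16}.
Cutting off a homotopy parameter logarithmically is the device by which B\"ar and Hanke \cite{BH22} prove Gromov's local flexibility lemma \cite[Section 2.2.7]{Gro86}.

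Section \ref{sec:background} fixes conventions and recalls the local model.
Section \ref{sec:clocks} introduces clocks, Section \ref{sec:handle} writes down the handle, and Section \ref{sec:proof} proves the theorem.
The handle of \cite{Hic23} depends on unspecified cut-offs, whereas ours is explicit.
Corollary \ref{cor:other} shows that the theorem holds for his choices as well.

\section{Background}\label{sec:background}

\subsection*{Notation}
The symplectic manifold $(X,\omega)$ has dimension $2n$, and all Lagrangians are immersed.
Darboux coordinates on $X$ are written $x+\jmath\xi\in\CC^n$, with $\omega=\sum dx_i\wedge d\xi_i$.
The coordinate on $\CC$ is $t+\jmath y$, and $\Omega=\omega+dt\wedge dy$.
We write an immersion as $j=(\phi,f+\jmath h):K\to X\times\CC$ and call $f$ its \emph{height}.
With $\dim K=n+1$, it is Lagrangian when
\begin{equation}\label{eq:lag}
\phi^*\omega+df\wedge dh=0 .
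\end{equation}
As in \cite{Hic23}, the \emph{index} of a quadratic form, or of a nondegenerate critical point, counts positive squares.

\subsection{Lagrangian homotopy and cobordism}
We say that $K$ is \emph{cylindrical} over an interval $I$ if $f^{-1}(I)=L\times I$ and $j(q,t)=(\iota(q),t)$ there, for a Lagrangian immersion $\iota:L\to X$.

\begin{definition}
Let $L^\pm$ be closed, possibly empty, Lagrangians in $X$.
A \emph{Lagrangian cobordism} $K:L^+\rightsquigarrow L^-$ is a Lagrangian in $X\times\CC$ with proper height which is cylindrical, with slice $L^\pm$, for $\pm t$ large.
\end{definition}

The compactness in this definition is implicit in \cite{Hic23}, where the list of critical points is finite.
If $K$ is cylindrical near some height, we may cut it there and extend both halves by rays.
Then $K$ is the \emph{concatenation} $K'\circ K''$ of its lower half $K'$ and its upper half $K''$.

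\begin{definition}
An \emph{exact homotopy} is a smooth family of Lagrangian immersions $J_\tau$ of a manifold $K$, $\tau\in[0,1]$, whose total map $J$ pulls the symplectic form back to $dH\wedge d\tau$ for a function $H$ on $K\times[0,1]$.
We call $H$ the \emph{Hamiltonian}, and $\int_0^1(\max H_\tau-\min H_\tau)\,d\tau$ the \emph{Hofer norm}.
For cobordisms we require $J_\tau=J_0$ and $H=0$ outside a compact subset of $K$.
\end{definition}

Compactly supported Hamiltonian flows give examples.
Norms add when homotopies are performed in succession.

A \emph{suspension} is a cobordism whose height has no critical points.
In that case $K=L\times\RR$ with $f=t$, and \eqref{eq:lag} reads $\phi^*\omega=dh\wedge dt$.
Each $\phi_t$ is an immersion: if $df(v)=0$ and $d\phi(v)=0$, then inserting $v$ into \eqref{eq:lag} gives $dh(v)=0$, so $v=0$.
Thus $K$ is the usual suspension of the exact homotopy $\phi_t$ with Hamiltonian $h$.

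\subsection{Previous work: the local model}
A \emph{graph chart} is an open set $U\subset K$, with coordinates $z=(s,x)$ ranging over a ball about $0\in\RR\times\RR^n$, together with a Darboux chart of $X$ in which
\begin{equation}\label{eq:graph}
j(s,x)=\bigl(x+\jmath\,\partial_xF,\ c+\partial_sF-\jmath s\bigr)
\end{equation}
for a function $F(z)$ and a constant $c\in\CC$.

\begin{claim}\label{claim:chart}
\begin{enumerate}[(a)]
\item Each critical point $p$ of $f$ is the origin of a graph chart with $c=f(p)+\jmath h(p)$ and $F=O(|z|^3)$.
\item Let $F_\tau$ be a compactly supported deformation of $F$ for which \eqref{eq:graph} stays in the Darboux chart.
Then $F_\tau$ defines an exact homotopy with Hamiltonian $\partial_\tau F_\tau$.
\end{enumerate}
\end{claim}
\begin{proof}
(a) The Lagrangian plane $dj(T_pK)$ lies in $TX\oplus\jmath\RR$, so it contains the $\Omega$-orthogonal $\jmath\RR$ of this hyperplane.
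It is therefore $\Lambda\oplus\jmath\RR$ with $\Lambda$ Lagrangian.
Take a Darboux chart centered at $\phi(p)$ in which $\Lambda=\RR^n$.
Then $s=h(p)-h$ and $x$ are coordinates near $p$.
The form $\xi\,dx+(f-f(p))\,ds$ is closed by \eqref{eq:lag}, and its coefficients are $O(|z|^2)$.
Let $F$ be its primitive with $F(0)=0$.

(b) We have $J^*\Omega=-d(\partial_xF_\tau\,dx+\partial_sF_\tau\,ds)=d(\partial_\tau F_\tau)\wedge d\tau$.
\end{proof}

For $-1\le k\le n$, let $\sigma_i=1$ if $0\le i\le k$ and $\sigma_i=-1$ if $k<i\le n$. Put
\[
Q_k=\sum_{i=1}^n\sigma_ix_i^2,\qquad G_k=\tfrac13\sigma_0s^3+s\,Q_k(x),\qquad g_k=\partial_sG_k=\sigma_0s^2+Q_k(x).
\]
The \emph{local surgery trace} $K^{k,n-k+1}_{loc}$ of \cite{ALP94} and \cite[Definition 3.2.2]{Hic23} is \eqref{eq:graph} on all of $\RR^{n+1}$, with $F=G_k$ and $c=0$.
Its height $g_k$ has index $k+1$.
The model with $k=-1$ is the inverse of the one with $k=n$, that is, its image under $t+\jmath y\mapsto-t-\jmath y$.

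\section{From critical points to surgeries}

\subsection{Cutting with a clock}\label{sec:clocks}
Let $K$ be a Lagrangian cobordism, $I$ an open interval containing $[a,b]$, and $N=f^{-1}(I)$.

\begin{definition}
A \emph{clock} is a smooth function $\beta:N\times I\to I$ with the following properties.
\begin{enumerate}[(C1)]
\item $\partial_t\beta\ge0$, and $\beta(p,t)=t$ for $t\notin[a,b]$.
\item There are a graph chart $U$, possibly empty, and a compact set $C\subset U$ such that $\beta$ depends only on $(x,t)$ for $p\in U$, and only on $t$ for $p\notin C$.
Wherever $\partial_x\beta\neq0$, we have $|\partial_x\beta|<|df|$, and the segment from $\phi$ to $\phi+\jmath h\,\partial_x\beta$ lies in the Darboux chart.
\item If $p\in N$ is a critical point of $f$, then $\beta=t$ and $\partial_t\beta>0$ at $(p,f(p))$.
\end{enumerate}
\end{definition}

Norms are Euclidean in the chart, and terms containing $\partial_x\beta$ are read as zero outside $U$.
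Let $K^\beta$ be obtained from $K$ by replacing $N$ with
\[
N^\beta=\{(p,t)\in N\times I\mid f(p)=\beta(p,t)\},
\]
mapped to $X\times\CC$ by
\begin{equation}\label{eq:clock}
(p,t)\longmapsto\bigl(\phi(p)+\jmath\,h(p)\,\partial_x\beta,\ \ t+\jmath\,h(p)\,\partial_t\beta\bigr).
\end{equation}
Nothing changes where $\beta=t$.
Over an interval on which $\partial_t\beta$ vanishes identically, $K^\beta$ is cylindrical.

\begin{prop}\label{prop:clock}
$K^\beta$ is a Lagrangian cobordism, joined to $K$ by an exact homotopy of Hofer norm at most $2(b-a)\max|h|$.
The critical points of its height on $N^\beta$ are the points $(p,f(p))$ with $p\in N$ critical for $f$.
\end{prop}
\begin{proof}
Each $\beta_\tau=(1-\tau)t+\tau\beta$ is a clock.
Put $E_\tau(p,t)=f(p)-\beta_\tau(p,t)$, and let $J_\tau$ be the map \eqref{eq:clock} for $\beta_\tau$.

\emph{The domains.}
By (C2), the differential of $E_\tau$ in $p$ vanishes exactly at the critical points of $f$.
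At such a point, (C1) and (C3) show that $E_\tau=0$ only for $t=f(p)$, and that $\partial_tE_\tau\ne0$ there.
So $0$ is a regular value of $E_\tau$, and the critical points of $t$ on $N^{\beta_\tau}$ are as stated.
Consequently $W=\{(p,t,\tau)\mid E_\tau(p,t)=0\}$ is a manifold which submerses onto $[0,1]$.
Its part with $t\in[a,b]$ is compact, since $f(p)\in[a,b]$ there by (C1).
On the remaining part, neither the domain nor the map depends on $\tau$.
The flow of a lift of $\partial_\tau$, chosen to be the obvious lift outside a compact set, identifies $W$ with $N\times[0,1]$.

\emph{Exactness.}
On $W$ we have $df=\partial_x\beta_\tau\,dx+\partial_t\beta_\tau\,dt+(\beta-t)\,d\tau$. Hence
\begin{align*}
J^*\Omega&=\phi^*\omega-d\bigl(h\,\partial_x\beta_\tau\,dx+h\,\partial_t\beta_\tau\,dt\bigr)\\
&=\phi^*\omega-d\bigl(h\,df-h(\beta-t)\,d\tau\bigr)
=d\bigl(h(\beta-t)\bigr)\wedge d\tau
\end{align*}
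by \eqref{eq:lag}.
The Hamiltonian is $h(\beta-t)$, and $|\beta-t|\le b-a$ gives the bound.

\emph{Each $J_\tau$ is an immersion.}
Suppose that $dJ_\tau$ kills a tangent vector $(v,\dot t)$ of $N^{\beta_\tau}$.
Then $\dot t=0$, and $dx(v)=0$ if $p\in U$, so the vector kills $\beta_\tau$, $\partial_x\beta_\tau$ and $\partial_t\beta_\tau$.
Writing $m=dh(v)$, we get
\[
df(v)=0,\qquad d\phi(v)=-\jmath\,m\,\partial_x\beta_\tau,\qquad m\,\partial_t\beta_\tau=0 .
\]
Inserting $v$ into \eqref{eq:lag} gives $m(\partial_x\beta_\tau\,dx-df)=0$.
Together these say $m\,dE_\tau=0$, so $m=0$.
Then $dj(v)=0$, and $v=0$.
\end{proof}

\subsection{The surgery handle}\label{sec:handle}
Fix smooth nondecreasing functions $u,w:\RR\to\RR$ (Figure \ref{fig:clocks}) and a smooth function $\chi:\RR^n\to[0,1]$ such that
\begin{itemize}
\item $u(t)=w(t)=t$ for $|t|\ge3$, and $u=0$ on $[-2,2]$;
\item $w(t)=t$ near $0$, and $w=\pm1$ for $1\le\pm t\le2$;
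\item $\chi=1$ for $|x|\le2$, $\chi=0$ for $|x|\ge4$, and $|d\chi|\le1$.
\end{itemize}
For $r>0$ let $u_r(t)=r^2u(t/r^2)$, $w_r(t)=r^2w(t/r^2)$ and $\chi_r(x)=\chi(x/r)$. Then
\begin{equation}\label{eq:slope}
|w_r-u_r|\le3r^2,\qquad\text{and}\qquad 3r^2|d\chi_r|<2|x|=|dQ_k|\quad\text{for }x\ne0 .
\end{equation}

\begin{figure}
\centering
\begin{tikzpicture}[scale=.5]
\fill[gray!15] (-2,-3.6) rectangle (2,3.6);
\draw[->] (-4.2,0)--(4.2,0) node[right]{$t$};
\draw[->] (0,-3.8)--(0,3.8);
\draw[very thick,blue] (-3.6,-3.6)--(-3,-3) .. controls (-2.5,-2.5) and (-2.5,0) .. (-2,0)--(2,0) .. controls (2.5,0) and (2.5,2.5) .. (3,3)--(3.6,3.6);
\draw[thick,red] (-3.6,-3.6)--(-3,-3) .. controls (-2.5,-2.5) and (-2.3,-1) .. (-2,-1)--(-1,-1) .. controls (-.6,-1) and (-.6,-.6) .. (-.3,-.3)--(.3,.3) .. controls (.6,.6) and (.6,1) .. (1,1)--(2,1) .. controls (2.3,1) and (2.5,2.5) .. (3,3)--(3.6,3.6);
\node[red,above] at (1.3,1) {$w$};
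\node[blue,below] at (1.3,0) {$u$};
\end{tikzpicture}
\caption{The clock $w$ is used near the critical point, and $u$ elsewhere. The surgery trace lies over the shaded interval, where $u$ is stopped.}
\label{fig:clocks}
\end{figure}

\begin{definition}\label{def:trace}
The \emph{surgery handle} $K^{k,n-k+1}_r$ is the manifold
\[
\{(s,x,t)\mid |x|\le5r,\ \ |t|\le2r^2,\ \ g_k(s,x)=\chi_r(x)w_r(t)\},
\]
mapped to $\CC^n\times\CC$ by
\begin{equation}\label{eq:handle}
(s,x,t)\longmapsto\bigl(x+\jmath s\,(dQ_k-w_r\,d\chi_r),\ \ t-\jmath s\,\chi_r\,w_r'\bigr)
\end{equation}
and extended cylindrically over $|t|\ge2r^2$.
A \emph{Lagrangian surgery trace} of type $(k,n-k+1)$ is a cobordism obtained by gluing this handle, placed by a Darboux chart and a real translation, to a product $L'\times\RR$.
Here $L'$ is a compact Lagrangian with boundary in $X$, and the gluing is along $\partial L'\times\RR$.
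\end{definition}

In \cite[Definition 3.2.9]{Hic23} the complement of the handle may be any suspension with cylindrical boundary, so our requirement on it is stronger.
The next claim records that the handle has the properties listed in \cite[Theorem 3.2.3]{Hic23}.

\begin{claim}
The handle is Lagrangian, and is a product with the $t$-axis where $|x|\ge4r$ and where $|t|\ge r^2$.
Its height has one critical point, near which it equals $K^{k,n-k+1}_{loc}$.
Its positive and negative ends are $S^k\times D^{n-k}$ and $D^{k+1}\times S^{n-k-1}$.
For $k\ge0$ the positive end has one transverse double point and the negative end is embedded; for $k=-1$ the roles are exchanged.
\end{claim}
\begin{proof}
Formula \eqref{eq:handle} is \eqref{eq:clock} for the local model and $\beta=\chi_rw_r$.
By \eqref{eq:slope}, the pointwise computations in the proof of Proposition \ref{prop:clock} apply.
This gives the first two sentences.

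For the rest take $r=1$.
The ends are $\{g_k=\pm\chi,\ |x|\le5\}$.
For $\lambda\in[0,1]$ the hypersurfaces $\{g_k=\pm((1-\lambda)\chi+\lambda)\}$ are smooth by \eqref{eq:slope}.
They are transverse to $\{|x|=5\}$, where the only possible critical values of $g_k$ are $\pm25$.
So the ends are diffeomorphic to the quadrics $\{g_k=\pm1,\ |x|\le5\}$, which have the stated topology.
A double point is a pair $(s,x),(-s,x)$ with $s\ne0$ and $dQ_k=\pm d\chi$.
This forces $x=0$ and $\sigma_0s^2=\pm1$.
The two tangent planes there are the graphs of $\operatorname{Hess}Q_k$ and $-\operatorname{Hess}Q_k$, which are transverse.
\end{proof}

\subsection{The decomposition}\label{sec:proof}

\begin{theorem}\label{thm:main}
Let $K:L^+\rightsquigarrow L^-$ be a Lagrangian cobordism and let $\varepsilon>0$. There are
\begin{align*}
\text{Lagrangian surgery traces}\quad&T_i:L_i^+\rightsquigarrow L_i^-,&&1\le i\le l,\\
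\text{suspensions of exact homotopies}\quad&S_i:L_{i+1}^-\rightsquigarrow L_i^+,&&0\le i\le l,
\end{align*}
with $L_0^+=L^-$ and $L^-_{l+1}=L^+$, such that $K$ is joined to
\[
S_0\circ T_1\circ S_1\circ\cdots\circ T_l\circ S_l
\]
by an exact homotopy of Hofer norm less than $\varepsilon$.
If the height of $K$ is Morse, one may take one trace of type $(k,n-k+1)$ for each critical point of index $k+1$, and no others.
\end{theorem}

\subsubsection{Making the height Morse}
We use the transversality theorem: if a smooth family of maps is transverse to a submanifold, then so is almost every member of the family \cite[Chapter 2, Section 3]{GP74}.

\begin{claim}\label{claim:morse}
An exact homotopy of arbitrarily small Hofer norm makes $f$ a Morse function.
\end{claim}
\begin{proof}
The critical set $Z$ of $f$ is compact.
Choose functions $e_1,\dots,e_m$ on $X\times\CC$ whose differentials span the cotangent space at each point of $j(Z)$.
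Integrating in $y$ and cutting off, we obtain compactly supported Hamiltonians $H_i$ whose vector fields have $t$-component $e_i$ near $j(Z)$.
For $\alpha\in\RR^m$, let $f_\alpha$ be the height of $K$ after the time-one flow of $\sum\alpha_iH_i$.

At $\alpha=0$ we have $\partial f_\alpha/\partial\alpha_i=e_i\circ j$ near $Z$.
Since $j$ is an immersion, the differentials of these functions span $T^*K$ along $Z$.
So $(p,\alpha)\mapsto d_pf_\alpha$ is transverse to the zero section of $T^*K$ along $\alpha=0$.
It remains so for small $\alpha$, because $df_\alpha=df\neq0$ outside a fixed compact set.
Hence $f_\alpha$ is Morse for almost every small $\alpha$.
The Hofer norm is $O(|\alpha|)$.
\end{proof}

\subsubsection{Standardizing the critical points}

\begin{prop}\label{prop:good}
Suppose that $f$ is Morse.
After an exact homotopy of arbitrarily small Hofer norm, which preserves the critical points and their indices,
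\begin{itemize}
\item the critical values are distinct, and
\item each critical point, of index $k+1$, is the origin of a graph chart with $F=G_k$ and $c\in\RR$.
\end{itemize}
\end{prop}
\begin{proof}
Take disjoint charts as in Claim \ref{claim:chart}(a), and work in one of them.
Let $P_0$ be the cubic Taylor polynomial of $F$.
Then $\partial_sP_0$ is a nondegenerate quadratic form of index $k+1$.
Such forms make up one orbit of $GL^+(n+1,\RR)$, since $g_k$ is invariant under a reflection, and so they form a connected open set.
The map $\partial_s$ from cubic to quadratic forms is linear and surjective.
There is therefore a smooth path of cubic forms $P_\lambda$ from $P_0$ to $P_1=G_k$ with every $\partial_sP_\lambda$ nondegenerate. Set
\[
F_\lambda=P_\lambda+(1-\lambda)(F-P_0),\qquad \lambda\in[0,1].
\]
Then $F_0=F$, $F_1=G_k$, and each $F_\lambda$ has vanishing $2$-jet at the origin.
After shrinking the chart, there is $\kappa>0$ with $|d\,\partial_sF_\lambda|\ge\kappa|z|$ for all $\lambda$.

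Fix a smooth $\theta:\RR\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For small $\delta>0$ let
\[
\mu(z)=\theta(\delta\log|z|),\qquad \widetilde F_\tau(z)=F_{\tau\mu(z)}(z).
\]
The function $\mu$ equals $1$ near the origin and vanishes for $|z|\ge e^{-1/\delta}$.
It satisfies $D\mu=O(\delta/|z|)$ and $D^2\mu=O(\delta/|z|^2)$; here and below the constants are independent of $\delta$ and $\tau$.
By the chain rule, $D^2\widetilde F_\tau$ differs from $(D^2F_\lambda)|_{\lambda=\tau\mu}$ by bounded multiples of
\[
D\partial_\lambda F_\lambda\cdot D\mu,\qquad \partial^2_\lambda F_\lambda\cdot D\mu\cdot D\mu,\qquad \partial_\lambda F_\lambda\cdot D^2\mu ,
\]
each of which is $O(\delta|z|)$.
Thus $|d\,\partial_s\widetilde F_\tau|\ge\kappa|z|/2$ for small $\delta$, and no critical point is created.
Also $D\widetilde F_\tau=O(|z|^2)$, so we stay in the Darboux chart.
By Claim \ref{claim:chart}(b), $\widetilde F_\tau$ is an exact homotopy, with Hamiltonian $\mu\,\partial_\lambda F_\lambda=O(e^{-3/\delta})$.
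At its end, $\widetilde F_1=G_k$ near the origin.

It remains to adjust the constants $c$.
Let $\zeta$ be a bump function in the chart, equal to $1$ near the origin, and add $\tau\eta s\zeta$ to the generating function.
For small $\eta\in\RR$ this creates no critical point, has norm $O(|\eta|)$, and replaces $c$ by $c+\eta$ near the origin.
So we can make the critical values distinct.
Then choose a compactly supported $\gamma:\RR\to\RR$, with $\max|\gamma|$ as small as we like, such that $\gamma'=-h(p)$ near $f(p)$ for each critical point $p$.
The homotopy $(\phi,f+\jmath h+\jmath\tau\gamma'(f))$ is exact with Hamiltonian $\gamma\circ f$.
It does not change $f$, and near each critical point it is the translation which makes $c$ real.
\end{proof}

\subsubsection{Cutting out the traces}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Claim \ref{claim:morse}, if $f$ is not already Morse, and then Proposition \ref{prop:good}, with total norm less than $\varepsilon/2$.
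Consider one of the finitely many critical points, with its chart $U$, and translate $t$ so that $c=0$.
On $U$ we have $f=g_k$ and $h=-s$.

Choose $r$ so small that $U$ contains the box $C=\{|x|\le5r,\ |s|\le6r\}$ and that $I=(-4r^2,4r^2)$ contains no other critical value.
Let $N=f^{-1}(I)$.
A point of $U\cap N$ with $|x|\le5r$ has $s^2\le|f|+|x|^2<29r^2$, so it lies in $C$.
Hence $\chi_r(x)$ extends by zero from $U\cap N$ to a smooth function on $N$. Define
\[
\beta=(1-\chi_r)\,u_r(t)+\chi_r\,w_r(t).
\]
This is a clock with $[a,b]=[-3r^2,3r^2]$.
Indeed, (C1) holds for $u_r$ and $w_r$, and $\beta=t$ near the point $(z,t)=(0,0)$, which gives (C3).
The inequality in (C2) follows from \eqref{eq:slope}.
The segments in (C2) are within $O(r)$ of the center of the Darboux chart, so they lie in it for small $r$.

Over $|t|\le2r^2$ we have $\beta=\chi_rw_r$, and we can read off $K^\beta$ from \eqref{eq:clock}.
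\begin{itemize}
\item The points with $p\in U$ and $|x|\le5r$ form precisely the handle \eqref{eq:handle}.
\item At the other points $\beta=0$, so $f(p)=0$ and the map is $(p,t)\mapsto(\phi(p),t)$.
Their closure is the product of the interval with $L'=f^{-1}(0)\setminus\{z\in U\mid|x|<5r\}$.
\item Over $r^2\le|t|\le2r^2$ we have $\partial_t\beta=0$, so $K^\beta$ is cylindrical there.
\end{itemize}
Cutting at $t=\pm\frac32r^2$ therefore splits off a surgery trace of type $(k,n-k+1)$.

For small $r$ the intervals belonging to the $l$ critical points are disjoint, so we may do this at all of them.
By Proposition \ref{prop:clock} the cost is at most $12\,l\,r^2\max|h|$, which is less than $\varepsilon/2$ for small $r$.
By the same proposition, the pieces between and beyond the traces have no critical points, so they are suspensions.
\end{proof}

\subsubsection{Other choices of handle}
In \cite[Section 3.2.3]{Hic23} a handle is made from $K^{k,n-k+1}_{loc}$ in the following way.
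\begin{enumerate}[(i)]
\item A compactly supported exact homotopy, fixed near the origin and creating no critical points, is applied.
Afterwards the critical point lies in a compact piece $R$, over an interval $[-a,a]$, whose side wall has a cylindrical collar.
\item The piece $R$ is truncated.
In our notation it is replaced by \eqref{eq:clock} for a nondecreasing function $\beta=\rho(t)$ on $[-a,a]$, equal to $t$ near $0$ and to $\pm a$ near $\pm a$.
\item The result is rescaled.
\end{enumerate}

\begin{corollary}\label{cor:other}
Fix any choices in (i) and (ii), for each $k$.
Theorem \ref{thm:main} holds with traces consisting of rescaled copies of these handles, glued to suspensions with cylindrical boundary.
\end{corollary}
\begin{proof}
Begin as in the proof of the theorem, with a chart in which $F=G_k$ and $c=0$. The map
\[
D_r(x+\jmath\xi,\ t+\jmath y)=(rx+\jmath r^2\xi,\ r^2t+\jmath ry)
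\]
preserves the local model and multiplies $\Omega$ by $r^3$.
For small $r$, the image under $D_r$ of the homotopy (i) takes place in the chart and has norm $O(r^3)$. Perform it.
Then apply Proposition \ref{prop:clock} with a clock independent of $p$, equal to $r^2\rho(t/r^{3/2})$ for $|t|\le ar^{3/2}$ and to $t$ for $|t|\ge2ar^{3/2}$.
This costs $O(r^{3/2})$ and makes the cobordism cylindrical near $t=\pm ar^{3/2}$.
By \eqref{eq:clock}, between these heights $D_r(R)$ has become the truncated handle, multiplied by $r^{3/2}$ and moved by $x+\jmath\xi\mapsto r^{-1/2}x+\jmath r^{1/2}\xi$.
The last map is symplectic, and we absorb it into the Darboux chart.
The rest of this slab has no critical points, so it is a suspension with cylindrical boundary.
Conclude as before.
\end{proof}

\end{document}
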